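\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{{\sf A}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Ph}{\boldsymbol\Phi}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\z}{\boldsymbol z}
\newcommand{\eps}{\epsilon}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{Sharp sample complexities for dithered quantized embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacques and Cambareri showed that a matrix with the restricted isometry property (RIP), followed by a dithered uniform quantizer of resolution $\delta$, preserves the distances in a set $\K$ up to an additive error $\delta\eps$. For a general set of Gaussian mean width $w(\K)$, their theorem asks for $\eps^{-6}w(\K)^2/\delta^2$ measurements. We determine the optimal worst-case dependence on $\eps$, logarithms included. If only the $(\ell_p,\ell_2)$-RIP is known, it is $\eps^{-3-2/p}/\log(1/\eps)$. For their bi-dithered map it is $\eps^{-4}$. It drops to $\eps^{-3}$ for Gaussian matrices, and for RIP matrices without large entries whose columns are randomly signed and permuted. This rate is reached by a matrix with a fast multiplication algorithm, and no matrix or dither can improve on it.

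The same argument shows that $\eps^{-3}w(\K)^2$ Gaussian hyperplanes give an $\eps$-uniform tessellation of every subset $\K$ of the sphere. This closes the gap between the upper bound $\eps^{-4}$ of Oymak and Recht and the lower bound of Dirksen and Strachan.
\end{abstract}

\section{Introduction}

A random projection of high-dimensional data has to be quantized before it is stored or transmitted. Quantization adds an error to every pairwise distance, and one would like to know how many measurements make this error small over a whole, possibly infinite, set $\K\subset\R^n$.

Jacques and Cambareri \cite{JC} gave an answer that applies to any matrix with the restricted isometry property (RIP). They add a uniform random dither to the $m$ linear measurements and quantize them with resolution $\delta$. The additive distortion is then of order $\delta\eps$ as soon as $m$ exceeds $\eps^{-2}$ times the Kolmogorov entropy of $\K$ at scale $\delta\eps^2$. In terms of the Gaussian mean width, this reads $m\gtrsim\eps^{-6}w(\K)^2/\delta^2$. We know of no later improvement under the RIP alone; the sequel \cite{XJ} concerns signal reconstruction.

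More is known for particular random matrices. In the Gaussian case, Jacques \cite{J} obtained $\eps^{-5}$. For 1-bit Gaussian embeddings of subsets of the sphere, the factor $\eps^{-6}$ of Plan and Vershynin \cite{PV} was lowered to $\eps^{-4}$ by Oymak and Recht \cite{OR}. Dirksen, Mendelson and Stollenwerk treated dithered 1-bit embeddings built on Gaussian and on fast matrices \cite{DS,DMS1,DMS2}. Their conditions also reduce to $\eps^{-4}$, up to logarithms, when expressed through $w(\K)$. On the other side, $\eps^{-3}$ is necessary for Gaussian 1-bit embeddings of certain sets \cite{DMS1,DSt}. For general sets, this exponent had been reached only with a logarithmic loss and for weaker, non-isometric conclusions \cite{OR,DM}.

This paper gives matching upper and lower bounds in each of the settings listed in Table~\ref{tab}. In particular, the RIP alone yields more than was proved in \cite{JC}, but strictly less than a Gaussian matrix does. A random signed permutation of the columns, which costs $O(n)$ operations, recovers the difference.

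\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
Matrix and distance&Earlier bound&This paper&Optimality\\\hline
$(\ell_1,\ell_2)$-RIP, $\ell_1$&$\eps^{-6}$ \cite{JC}&$\eps^{-5}/\log\frac1\eps$ (Cor.~\ref{c:width})&Prop.~\ref{p:low}(a)\\
$(\ell_2,\ell_2)$-RIP, squared $\ell_2$&$\eps^{-5}$ \cite{JC}&$\eps^{-4}/\log\frac1\eps$ (Cor.~\ref{c:width})&Prop.~\ref{p:low}(a)\\
$(\ell_2,\ell_2)$-RIP, bi-dithered&$\eps^{-6}$ \cite{JC}&$\eps^{-4}$ (Prop.~\ref{p:bi})&Prop.~\ref{p:low}(b)\\
Gaussian, $\ell_1$&$\eps^{-5}$ \cite{J}, $\eps^{-4}$ \cite{DMS1}$^*$&$\eps^{-3}$ (Cor.~\ref{c:gauss})&Prop.~\ref{p:low}(c)\\
Fast, $\ell_1$&$\eps^{-4}$ \cite{DMS2}$^*$&$\eps^{-3}$ (Cor.~\ref{c:fast})&Prop.~\ref{p:low}(c)\\
Gaussian, signs on the sphere&$\eps^{-4}$ \cite{OR}&$\eps^{-3}$ (Cor.~\ref{c:tess})&\cite{DSt}
\end{tabular}
\caption{The factor multiplying $w(\K)^2/\delta^2$ in the number of measurements, for small $\eps$ ($\delta=1$ in the last row). $^*$For the dithered 1-bit quantizer, up to logarithmic factors.}
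\label{tab}
\end{table}

Two observations drive the proofs. First, moving a point by $\delta u$ changes on average a fraction $O(u)$ of its quantized measurements. Fine scales therefore have small variance, and chaining removes the need to pay $\eps^{-2}$ for their entropy. Second, the distances from the measurements of a fixed point to the quantizer thresholds are independent of the matrix. The threshold crossings near this point can then be bounded by the supremum of a linear process.

Sec.~\ref{s:main} states the results and Sec.~\ref{s:disc} applies them to specific matrices. The four propositions are proved in Secs.~\ref{s:p1}--\ref{s:p4}. The appendices contain a comparison lemma and the proofs of two corollaries.

\paragraph*{Conventions:} Vectors and matrices are in bold, and $[m]=\{1,\dots,m\}$. The symbol $\|\cdot\|$ denotes the Euclidean or the operator norm, and $\mathbb B^n$ is the Euclidean unit ball. For $\bs a\in\R^d$, we use the averaged norm $|\bs a|_p:=d^{-1/p}\|\bs a\|_p$, which is nondecreasing in $p$. For a random variable, $\|X\|_{L_r}=(\E|X|^r)^{1/r}$ and $\|X\|_{\psi_2}=\sup_{r\ge1}r^{-1/2}\|X\|_{L_r}$. Unless otherwise stated, $C,c>0$ are absolute constants, and $A\lesssim B$ means $A\le CB$. In a hypothesis, $m\gtrsim B$ means $m\ge CB$ for a large enough $C$. Throughout, $\K$ is bounded and nonempty, $\delta>0$ and $\eps\in(0,1)$. We use freely the classical inequalities of Bernstein, Chernoff and Sudakov--Fernique, as well as symmetrization, contraction and Gaussian concentration \cite{BLM,LT,V}.

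\section{Main Results}\label{s:main}

We keep the framework of \cite{JC}. For $p,q\ge1$ and $\eps_L\in(0,1)$, a matrix $\Ph\in\R^{m\times n}$ has the $(\ell_p,\ell_q)$-RIP$(\K-\K,\eps_L)$ if
$$(1-\eps_L)\|\z\|_q^p\le|\Ph\z|_p^p\le(1+\eps_L)\|\z\|_q^p\qquad\text{for all }\z\in\K-\K.$$
This implies
\begin{equation}\label{e:up}
|\Ph\z|_p\le2\|\z\|_q\qquad\text{for all }\z\in\K-\K.
\end{equation}
The quantizer $\cl Q(\lambda)=\delta(\lfloor\lambda/\delta\rfloor+\frac12)$ acts componentwise, and the quantized map is
$$\A(\x)=\cl Q(\Ph\x+\bs\xi),$$
where the dither $\bs\xi$ is uniform on $[0,\delta)^m$ and independent of $\Ph$. Put $\D_{\ell_p}(\bs a,\bs a')=|\bs a-\bs a'|_p^p$. The distortion caused by quantization is
$$\Delta:=\sup_{\x,\x'\in\K}\big|\D_{\ell_1}(\A(\x),\A(\x'))-|\Ph(\x-\x')|_1\big|.$$
If $\Ph$ has the $(\ell_1,\ell_q)$-RIP and $\Delta\le C\delta\eps$, then for all $\x,\x'\in\K$,
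\begin{equation}\label{e:qrip}
(1-\eps_L)\|\x-\x'\|_q-C\delta\eps\le\D_{\ell_1}(\A(\x),\A(\x'))\le(1+\eps_L)\|\x-\x'\|_q+C\delta\eps.
\end{equation}
This is the quantized RIP (QRIP) that \cite[Prop.~1]{JC} establishes under the condition
\begin{equation}\label{e:old}
m\gtrsim\eps^{-2}\cl H_q(\K,\delta\eps^2).
\end{equation}
Here $\cl H_q(\K,\eta)=\log|\K_\eta|$, where $\K_\eta\subset\K$ is an $\eta$-net of $\K$ in $\ell_q$ of minimal size. The Gaussian mean width is $w(\K)=\E\sup_{\x\in\K}|\scp{\bs g}{\x}|$, with $\bs g$ standard Gaussian. Sudakov's inequality states that $\cl H_2(\K,\eta)\lesssim w(\K)^2/\eta^2$.

We will measure the size of $\K$ at the scales between $\delta\eps$ and $\delta$ by
$$\gamma_q:=\sum_{j\ge0:\ 2^j\eps\le1}\sqrt{2^j\eps\;\cl H_q(\K,2^j\eps\delta)}.$$
Summing geometric series gives
\begin{equation}\label{e:gamma}
\gamma_q^2\lesssim\cl H_q(\K,\delta\eps),\qquad\gamma_2^2\lesssim\frac{w(\K)^2}{\delta^2\eps}.
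\end{equation}

\begin{proposition}[QRIP from the RIP alone]\label{p:rip}
Let $\Ph$ satisfy \eqref{e:up}, and assume that for some $\tau\in(0,\eps]$,
\begin{equation}\label{e:c1}
m\ge\frac1\eps\max\Big\{\cl H_q(\K,\delta\tau),\ \frac{\cl H_q(\K,\delta\eps^{1+1/p})}{\log(e\eps/\tau)}\Big\}.
\end{equation}
\begin{itemize}
\item[(a)] If also $m\ge\eps^{-2}\gamma_q^2$, then $\Delta\lesssim\delta\eps$ with probability at least $1-Ce^{-\eps^2m}$.
\item[(b)] Under \eqref{e:c1} alone, with probability at least $1-Ce^{-\eps m}$, all $\x,\x'\in\K$ satisfy
$$\big|\D_{\ell_2}(\A(\x),\A(\x'))-|\Ph(\x-\x')|_2^2\big|\lesssim\delta\|\x-\x'\|_q+\delta^2\eps.$$
\end{itemize}
\end{proposition}

Taking $p=1$ and $\tau=\eps$ in (a), we obtain \eqref{e:qrip} whenever
$$m\gtrsim\eps^{-2}\cl H_q(\K,\delta\eps)+\eps^{-1}\cl H_q(\K,\delta\eps^2).$$
For every set, this follows from \eqref{e:old}. With $p=q=2$ and $\tau=\eps$, part (b) gives the conclusion of \cite[Prop.~2]{JC} from $m\ge\eps^{-1}\cl H_2(\K,\delta\eps^{3/2})$. This saves a factor $\eps^{-1}$ for every set. Choosing $\tau<\eps$ can save a further logarithm.

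\begin{corollary}\label{c:width}
Under \eqref{e:up}, both conclusions of Prop.~\ref{p:rip} hold in each of the following cases.
\begin{itemize}
\item[(i)] General sets: $q=2$ and
$\displaystyle m\gtrsim\frac{w(\K)^2}{\delta^2\,\eps^{3+2/p}\log(e\,\eps^{-1/p})}$.
\item[(ii)] Structured sets: $\cl H_q(\K,\eta)\le C_\K\log(1+R/\eta)$ for all $\eta>0$, and $m\gtrsim\eps^{-2}C_\K\log(2+R/\delta)$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Put $s=\eps^{-1/p}$ and $\tau=\eps/\sqrt s$. By Sudakov's inequality and \eqref{e:gamma}, it suffices that $m\gtrsim\delta^{-2}\eps^{-3}w(\K)^2\max\{1,s,s^2/\log(es)\}$. The last term is the largest, since $\log(es)\le s$.

(ii) For $u\le1$, we have $\cl H_q(\K,\delta u)\le C_\K\big(\log(2+R/\delta)+\log(1/u)\big)$. Both $\gamma_q^2$ and $\eps\,\cl H_q(\K,\delta\eps^2)$ are thus $\lesssim C_\K\log(2+R/\delta)$. Take $\tau=\eps$.
\end{proof}

Case (ii) covers bounded sparse vectors and low-rank matrices. It removes the factor $\log(1/\eps)$ contained in \eqref{e:old}, so that the additive distortion is $O(m^{-1/2})$.

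\paragraph{Bi-dithered quantized maps:} Let $\A'(\x)=\cl Q(\Ph\x+\bs\xi')$, where $\bs\xi'$ is an independent copy of $\bs\xi$. The bi-dithered pre-metric of \cite{JC} is
$$\D_\circ(\x,\x')=\frac1m\sum_{i=1}^m|\A(\x)_i-\A(\x')_i|\,|\A'(\x)_i-\A'(\x')_i|.$$

\begin{proposition}[Bi-dithered QRIP]\label{p:bi}
Let $\Ph$ satisfy \eqref{e:up} with $p=q=2$, and let $m\ge\delta^{-2}\eps^{-4}w(\K)^2$. With probability at least $1-Ce^{-\eps^2m}$, all $\x,\x'\in\K$ satisfy
$$\big|\D_\circ(\x,\x')-|\Ph(\x-\x')|_2^2\big|\lesssim\eps\,(\|\x-\x'\|^2+\delta^2).$$
\end{proposition}

Under the $(\ell_2,\ell_2)$-RIP, this gives the conclusion of \cite[Prop.~3]{JC}, which assumes \eqref{e:old}. That condition remains the better one for structured sets. Our proof softens the quantizer, as in \cite{PV,J,JC}, but over a width that is adapted to each coordinate of $\Ph(\x-\x')$.

\paragraph{Randomized matrices:} Some randomness in $\Ph$ lowers the exponent to $3$. A \emph{random signed permutation} is a uniformly random permutation matrix multiplied by a diagonal matrix of independent symmetric signs.

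\begin{proposition}[QRIP at the rate $\eps^{-3}$]\label{p:opt}
Let $L\ge1$, and let $\Ph$ be of one of the following types.
\begin{itemize}
\item[(i)] Its rows $\bs\varphi_i$ are independent and centered, with $\|\scp{\bs\varphi_i}{\z}\|_{\psi_2}\le L\|\z\|$ for all $\z$.
\item[(ii)] $\Ph=\bs\Psi\bs S$, where $\bs S$ is a random signed permutation and $\bs\Psi$ is a fixed matrix whose columns have norm at most $L\sqrt m$ and whose entries satisfy $|\Psi_{ij}|\le L\sqrt{\eps m/\log(en)}$.
\end{itemize}
Put $\cl V=(\K-\K)\cap\delta\eps\mathbb B^n$ and assume that
\begin{equation}\label{e:c3}
m\ge\eps^{-2}\gamma_2^2+\delta^{-2}\eps^{-3}w(\cl V)^2.
\end{equation}
Then, outside an event of probability at most $Ce^{-\eps^2m}$, the bound
\begin{equation}\label{e:U}
|\Ph\z|_1\le L\max\{\|\z\|,\delta\eps\}\qquad\text{for all }\z\in\K-\K
\end{equation}
implies $\Delta\lesssim L\delta\eps$. By \eqref{e:gamma}, condition \eqref{e:c3} holds if $m\gtrsim\delta^{-2}\eps^{-3}w(\K)^2$.
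\end{proposition}

For $L\ge2$, the bound \eqref{e:U} follows from any $(\ell_p,\ell_2)$-RIP of $\Ph$ on $\K-\K$. Unlike the RIP, it can hold with $m<n$ when $\K$ has nonempty interior.

\paragraph{Lower bounds:} The three requirements in terms of $w(\K)$ are optimal up to constants.

\begin{proposition}[Optimality]\label{p:low}\leavevmode
\begin{itemize}
\item[(a)] Given $p\ge1$ and $\eps_L\in(0,1)$, there is $c=c(p,\eps_L)>0$ with the following property. For every $\eps<c$ and for arbitrarily large values of $m$, there are a set $\K$ of diameter at most $c^{-1}\delta\eps^{1+1/p}$ and a matrix with the $(\ell_p,\ell_2)$-RIP$(\K-\K,\eps_L)$ such that
$$m\ge\frac{c\,w(\K)^2}{\delta^2\eps^{3+2/p}\log(1/\eps)},$$
and yet, with probability at least $1-e^{-c\eps m}$, some $\x,\x'\in\K$ have $\D_{\ell_1}(\A(\x),\A(\x'))\ge2\delta\eps$.
\item[(b)] For every $\eps\le1/10$ and for arbitrarily large values of $m$, there is $\K\subset\R^m$ with $m\ge c\,\delta^{-2}\eps^{-4}w(\K)^2$ such that the following holds for $\Ph=\sqrt m\,\bs I$. With probability at least $1-e^{-c\eps^2m}$, some $\x,\x'\in\K$ have
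$$\D_\circ(\x,\x')-\|\x-\x'\|^2\ge\eps\,(\|\x-\x'\|^2+\delta^2).$$
\item[(c)] Let $\K=3\delta\eps\mathbb B^n$, and let $\Ph\in\R^{m\times n}$ and $\bs\xi\in\R^m$ be arbitrary. If
$$\big|\D_{\ell_1}(\A(\x),\A(\x'))-\|\x-\x'\|\big|\le\tfrac12\|\x-\x'\|+\delta\eps\qquad\text{for all }\x,\x'\in\K,$$
then $m\ge n/\eps\ge w(\K)^2/(9\delta^2\eps^3)$.
\end{itemize}
\end{proposition}

In (a), the diameter of $\K$ is negligible compared with $\delta\eps$, and $\D_{\ell_2}\ge\delta\,\D_{\ell_1}$ on quantized vectors. After multiplying $\eps$ by a constant, we see that Cor.~\ref{c:width}(i) is sharp for both conclusions of Prop.~\ref{p:rip}.

\section{Portability, Discussion and Perspectives}\label{s:disc}

\subsection{Portability of the results}

\paragraph{(a) Gaussian matrices:} These attain the lower bound of Prop.~\ref{p:low}(c).

\begin{corollary}\label{c:gauss}
Let $\Ph$ have independent $\cl N(0,\pi/2)$ entries, and let $m\gtrsim\delta^{-2}\eps^{-3}w(\K)^2$. With probability at least $1-Ce^{-\eps^2m}$,
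\begin{equation}\label{e:goal}
\big|\D_{\ell_1}(\A(\x),\A(\x'))-\|\x-\x'\|\big|\lesssim\eps\|\x-\x'\|+\delta\eps\qquad\text{for all }\x,\x'\in\K.
\end{equation}
\end{corollary}
\begin{proof}
By \cite[Lemma~2.1]{PV}, any $\cl T\subset\delta\mathbb B^n$ satisfies $\sup_{\z\in\cl T}\big||\Ph\z|_1-\|\z\|\big|\lesssim w(\cl T)/\sqrt m+\delta\eps$ with probability at least $1-2e^{-\eps^2m}$. Take $\cl T=\{\lambda\z:\lambda\in[0,1],\ \z\in\K-\K\}\cap\delta\mathbb B^n$, whose width is at most $2w(\K)$. By homogeneity, $\big||\Ph\z|_1-\|\z\|\big|\lesssim\eps\max\{\|\z\|,\delta\}$ on $\K-\K$. Hence \eqref{e:U} holds with an absolute $L$, and Prop.~\ref{p:opt}(i) applies.
\end{proof}

\paragraph{(b) Fast quantized embeddings:} Partial Hadamard matrices and partial circulant matrices with $\pm1$ entries meet the conditions on $\bs\Psi$ in Prop.~\ref{p:opt}(ii) as soon as $m\ge\eps^{-1}\log(en)$. To obtain \eqref{e:goal}, we also need $|\Ph\z|_1$ to be close to $\|\z\|$. For this we start from the double circulant matrix of \cite{DMS2}.

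Pad the vectors of $\R^n$ with zeros up to a length $N\ge n$. Let $\bs\Gamma_{\bs u}$ be the circulant matrix generated by $\bs u\in\R^N$, and set
$$\bs B=\sqrt{\tfrac{\pi}{2N}}\;\bs\Gamma_{\bs g}\,{\rm diag}(\bs\sigma'')\,\bs\Gamma_{\bs\sigma'},\qquad\Ph=\bs R\bs B\bs S.$$
Here $\bs g$ is standard Gaussian, $\bs\sigma',\bs\sigma''$ are uniform sign vectors, and $\bs S$ is a random signed permutation. The matrix $\bs R$ selects $m$ coordinates uniformly with replacement. All of these are independent. Computing $\A(\x)$ takes $O(N\log N+m)$ operations.

\begin{corollary}\label{c:fast}
Put $\ell=\log(eN)$. If
$$m\gtrsim\delta^{-2}\eps^{-3}w(\K)^2+\eps^{-2}+\eps^{-1}\ell^2\qquad\text{and}\qquad N\gtrsim\eps^{-1}m\,\ell^{13},$$
then $\Ph=\bs R\bs B\bs S$ gives \eqref{e:goal} with probability at least $0.99$.
\end{corollary}

No logarithm multiplies $w(\K)^2$. When $n\gtrsim\eps^{-1}m\log^{13}(en)$, no padding is needed and the encoding time is $O(n\log n)$. The proof is in App.~\ref{a:fast}.

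\paragraph{(c) Hyperplane tessellations of the sphere:} For Gaussian rows, rotation invariance supplies the independence that otherwise comes from the dither. The following is proved in App.~\ref{a:tess}.

\begin{corollary}\label{c:tess}
Let $\K$ be a subset of the unit sphere, let $\Ph$ be standard Gaussian, and let $m\gtrsim\eps^{-3}w(\K)^2$. With probability at least $1-Ce^{-c\eps^2m}$, all $\x,\x'\in\K$ satisfy
$$\Big|\tfrac1m\#\{i:\sign(\Ph\x)_i\ne\sign(\Ph\x')_i\}-\tfrac1\pi\arccos\scp{\x}{\x'}\Big|\le\eps.$$
\end{corollary}

Dirksen and Strachan \cite{DSt} construct, for each small $\eps$, a set on which this property fails with probability $0.99$ when $m\le c\,\eps^{-3}w(\K)^2$. The optimal exponent in the tessellation theorem of \cite{PV} is therefore~$3$.

\subsection{Connections with earlier work}

In our normalization, the Gaussian 1-bit results of \cite{OR,DMS1} require
$$m\gtrsim\eps^{-2}\cl H_2(\K,\theta)+\delta^{-2}\eps^{-3}w\big((\K-\K)\cap\theta\mathbb B^n\big)^2,\qquad\theta=c\,\delta\eps/\sqrt{\log(e/\eps)}.$$
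Each term is needed, up to logarithms, for some sets \cite{DMS1}. The first one, however, charges entropy at scale $\theta$ as much as entropy at scale $\delta$. This produces the exponent $4$, and the weights in $\gamma_2$ correct it.

Several of our tools have precedents. Chaining with decreasing variances was used in \cite{OR} for Gaussian binary embeddings of structured sets; see \cite{BL} for a related result. Splitting threshold crossings into those due to a small margin and those due to a large perturbation is the method of \cite{OR,DM,DMS1}. Those works use a single cutoff, whereas Lemma~\ref{l:flip} weights each coordinate by its own margin. Random column signs extend the RIP to general sets in \cite{ORS}. The comparison of rearrangements in Lemma~\ref{l:perm} is close to an idea of Mendelson \cite{M}; here the symmetry is supplied by $\bs S$ and not by the index set. Finally, a small Euclidean ball is already the obstruction for Gaussian matrices in \cite{DMS1}.

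Our lower bounds concern the worst set of a given width, and we do not characterize the distortion of each individual set. We also leave open whether the bi-dithered map reaches the rate $\eps^{-3}$ for all the matrices of Prop.~\ref{p:opt}(ii).

\section{Proof of Proposition~\ref{p:rip}}\label{s:p1}

Replacing $\K$ by $\K/\delta$, we assume $\delta=1$ in the rest of the paper. When proving a failure probability $Ce^{-\eps^2m}$, we may also assume $\eps^2m\ge1$. For $\x,\x'\in\K$, put
$$d_i=|\A(\x)_i-\A(\x')_i|,\qquad v_i=|(\Ph(\x-\x'))_i|,\qquad f_i=d_i-v_i,\qquad M(\x,\x')=\#\{i:d_i\ne0\}.$$
Since $\cl Q$ is monotone and $\E\lfloor a+\xi_i\rfloor=a$, we have
\begin{equation}\label{e:basic}
\E f_i=0,\qquad|f_i|\le1,\qquad d_i\le v_i+1_{\{d_i\ne0\}},\qquad\Pb[d_i\ne0]\le v_i.
\end{equation}
As functions of $(\x,\x')$, the quantities $d_i$, $v_i$ and $M$ obey the triangle inequality. Hence
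\begin{equation}\label{e:tri}
|f_i(\x,\x')-f_i(\y,\y')|\le(d_i+v_i)(\x,\y)+(d_i+v_i)(\x',\y').
\end{equation}
In particular, if each $\x\in\K$ is assigned a point $\x_0\in\K_\eps$, then
\begin{equation}\label{e:split}
\Delta\le\max_{\y,\y'\in\K_\eps}\Big|\frac1m\sum_if_i(\y,\y')\Big|+\sup_{\x\in\K}\Big(4|\Ph(\x-\x_0)|_1+\frac2mM(\x,\x_0)\Big).
\end{equation}
Define the \emph{margins} of a point $\y$ by $\theta_i(\y)={\rm dist}((\Ph\y)_i+\xi_i,\mathbb Z)$. For fixed $\Ph$ and $\y$, they are independent and uniform on $[0,\frac12]$. Moreover,
\begin{equation}\label{e:margin}
d_i(\x,\y)\ne0\quad\Longrightarrow\quad\theta_i(\y)\le v_i(\x,\y).
\end{equation}

The first lemma handles the maximum in \eqref{e:split}. We state it for general processes.

\begin{lemma}[Chaining]\label{l:chain}
Let $f_1,\dots,f_m$ be independent centered processes on $\K\times\K$ with $|f_i|\le1$, and let $L\ge1$. Assume that
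$$\frac1m\sum_i\E|f_i(\x,\x')-f_i(\y,\y')|\le L\max\{\|\x-\y\|_q,\|\x'-\y'\|_q,\eps\}$$
for all $\x,\x',\y,\y'\in\K$. If $m\ge\eps^{-2}\gamma_q^2$, then $\log|\K_\eps|\le\eps m$ and, with probability at least $1-Ce^{-\eps^2m}$,
$$\max_{\x,\x'\in\K_\eps}\Big|\frac1m\sum_if_i(\x,\x')\Big|\lesssim L\eps.$$
\end{lemma}
\begin{proof}
Let $J=\lfloor\log_2(1/\eps)\rfloor$. For $0\le j\le J$, put
$$u_j=2^j\eps,\qquad h_j=\log|\K_{u_j}|,\qquad t_j=2h_j+(J-j+1)\eps^2m.$$
We have $h_j\le\gamma_q^2/u_j\le2^{-j}\eps m$, which for $j=0$ is the first claim.

For $j<J$, let $\pi_j$ map each point of $\K_{u_j}$ to a closest point of $\K_{u_{j+1}}$. For $\x,\x'\in\K_{u_j}$, consider the variables $f_i(\x,\x')-f_i(\pi_j\x,\pi_j\x')$, $i\in[m]$. They are independent, centered and bounded by $2$, and their variances sum to at most $4Lu_jm$. The same is true at level $j=J$ of the variables $f_i(\x,\x')$ themselves, because $u_J>\frac12$.

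Apply Bernstein's inequality and a union bound over the $e^{2h_j}$ pairs of level $j$. Outside an event of probability $2e^{-(J-j+1)\eps^2m}$, all the averages over $i$ at this level have modulus $\lesssim\sqrt{Lu_jt_j/m}+t_j/m$. These probabilities sum to at most $Ce^{-\eps^2m}$. By telescoping, and since $u_j\le2^{j-J}$, the maximum in the statement is at most a constant times
$$\sqrt L\Big(\frac{\gamma_q}{\sqrt m}+\eps\sum_j\sqrt{2^{j-J}(J-j+1)}\Big)+\sum_j\frac{h_j}m+\eps^2(J+1)^2\lesssim L\eps.\qedhere$$
\end{proof}

We will also use a known concentration inequality. Let $F=\sup_z\sum_iI_{i,z}$, where the families $(I_{i,z})_z$, $i\in[m]$, are independent and $\{0,1\}$-valued. Then
\begin{equation}\label{e:self}
\Pb[F\ge2\E F+t]\le e^{-t}\qquad\text{for all }t>0.
\end{equation}
Indeed, if $z^*$ attains the supremum, deleting the $i$th summand lowers $F$ by at most $I_{i,z^*}$. So $F$ is self-bounding, and \cite[Thm.~6.12]{BLM} gives $\log\E e^F\le(e-1)\E F$.

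\begin{lemma}[Threshold crossings under the RIP]\label{l:cross}
Assume \eqref{e:up} and \eqref{e:c1}. With probability at least $1-3e^{-\eps m}$, every $\x\in\K$ has a point $\x_0\in\K_\eps$ with $\|\x-\x_0\|_q\le3\eps$ and $M(\x,\x_0)\lesssim\eps m$.
\end{lemma}
\begin{proof}
Put $\eta=\eps^{1+1/p}$. Fix closest-point maps $\K\to\K_\eta\to\K_\tau\to\K_\eps$, and denote the successive images of $\x$ by $\x_2,\x_1,\x_0$. Then $\|\x-\x_0\|_q\le3\eps$. Define
$$X_1=M(\x_1,\x_0),\qquad X_2=\#\{i:\theta_i(\x_1)\le4\eps\},\qquad X_3=\#\{i:\theta_i(\x_1)\le2v_i(\x_2,\x_1)\}.$$
These are sums of independent indicators. By \eqref{e:up} and \eqref{e:basic}, the means of $X_1$ and $X_2$ are at most $8\eps m$, and that of $X_3$ is at most $8\tau m$.

Take $k=60\eps m$, and note that $60>8e^2$. Chernoff's bound $\Pb[X\ge k]\le(e\,\E X/k)^k$ gives
$$\Pb[X_1\ge k]\le e^{-k},\qquad\Pb[X_2\ge k]\le e^{-k},\qquad\Pb[X_3\ge k]\le e^{-k\log(e\eps/\tau)}.$$
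The variables $X_1,X_2$ depend on $\x$ only through $\x_1$, which by \eqref{e:c1} takes at most $e^{\eps m}$ values. The variable $X_3$ depends on $\x$ only through $\x_2$, which takes at most $e^{\eps m\log(e\eps/\tau)}$ values. With the stated probability, all three are thus smaller than $k$ for every $\x$.

By \eqref{e:up}, at most $m(\eta/\eps)^p=\eps m$ indices satisfy $v_i(\x,\x_2)>2\eps$. For any other index with $d_i(\x,\x_1)\ne0$, \eqref{e:margin} gives
$$\theta_i(\x_1)\le2\eps+v_i(\x_2,\x_1)\le\max\{4\eps,\,2v_i(\x_2,\x_1)\}.$$
Therefore $M(\x,\x_0)\le\eps m+X_1+X_2+X_3\le181\eps m$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:rip}]
(a) By \eqref{e:up}, \eqref{e:basic} and \eqref{e:tri}, Lemma~\ref{l:chain} applies with $L=8$. It bounds the first term of \eqref{e:split}. Lemma~\ref{l:cross} and \eqref{e:up} bound the second.

(b) We have $|\K_\eps|\le|\K_\tau|\le e^{\eps m}$. Apply \eqref{e:self} with $t=3\eps m$ to each pair of points of $\K_\eps$. With probability at least $1-e^{-\eps m}$, all these pairs satisfy $M(\x_0,\x_0')\le4m\|\x_0-\x_0'\|_q+3\eps m$. Together with Lemma~\ref{l:cross}, this gives $M(\x,\x')/m\lesssim\|\x-\x'\|_q+\eps$ on all of $\K$. By \eqref{e:basic},
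$$|d_i^2-v_i^2|\le d_i+v_i\le2v_i+1_{\{d_i\ne0\}}.$$
Averaging over $i$ completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{p:bi}}\label{s:p2}

Consider one coordinate, with dithers $\xi,\xi'$. For $a,b\in\R$, put
$$G(a,b)=\big(\cl Q(a+\xi)-\cl Q(b+\xi)\big)\big(\cl Q(a+\xi')-\cl Q(b+\xi')\big)-(a-b)^2,\qquad B(a,b)=2|a-b|+1.$$
The two factors are independent, have mean $a-b$, and differ from $a-b$ by at most $1$. Hence $\E G=0$ and $|G|\le B$. Their product is nonnegative by monotonicity, so it is the summand of $\D_\circ$.

\begin{lemma}[Adapted softening]\label{l:soft}
There are functions $G^\pm$ of $(a,b,\xi,\xi')$ that are $7/\eps$-Lipschitz in $a$ and in $b$, and satisfy
$$G^-\le G\le G^+,\qquad|G^\pm|\le B,\qquad|\E G^\pm|\le16\eps B^2.$$
\end{lemma}
\begin{proof}
Let $\theta\le\frac12$ be the distance between $\mathbb Z$ and $\{a+\xi,b+\xi,a+\xi',b+\xi'\}$. Set
$$\chi=\min\{1,\theta/(\eps B)\},\qquad G^\pm=\chi G\pm(1-\chi)B.$$
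The first two bounds follow from $|G|\le B$. The third follows from $\E|G^\pm-G|\le2B\,\Pb[\theta<\eps B]\le16\eps B^2$.

Since $\chi$ vanishes wherever $G$ jumps, $G^\pm$ is continuous and piecewise $C^1$ in each variable. Let $\partial$ denote either partial derivative. On each piece, $|\partial B|\le2$ and $|\partial G|=2|a-b|\le B$, while
$$|\partial\chi|\le\frac1{\eps B}+\frac{2\theta}{\eps B^2}\le\frac2{\eps B}.$$
Also $\chi B\le1/(2\eps)$. Consequently $|\partial G^\pm|\le\chi B+2+2B|\partial\chi|\le7/\eps$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:bi}]
For a pair $P=(\x,\x')\in\K^2$, write $G_i(P)$, $G_i^\pm(P)$ and $B_i(P)$ for the values at $((\Ph\x)_i,(\Ph\x')_i,\xi_i,\xi_i')$. Put $V(P)=\sum_iB_i(P)^2$. This quantity is deterministic, and by \eqref{e:up},
$$m\le V(P)\lesssim m(1+\|\x-\x'\|^2).$$
For $j\ge0$, let $\cl P_j=\{P:V(P)\le2^jm\}$ and $Z_j=\sup_{P\in\cl P_j}\sum_i(G_i^+(P)-\E G_i^+(P))$.

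Let $X_P=\sum_ig_iG_i^+(P)$, with independent standard Gaussian variables $g_i$. Gaussian symmetrization gives
$$\E e^{\eps Z_j}\le\E\exp\Big(\sqrt{2\pi}\,\eps\sup_{P\in\cl P_j}X_P\Big).$$
Fix the dithers. For $P'=(\y,\y')$, Lemma~\ref{l:soft} and \eqref{e:up} yield
$$\E_g(X_P-X_{P'})^2\lesssim m\eps^{-2}\big(\|\x-\y\|^2+\|\x'-\y'\|^2\big).$$
By the Sudakov--Fernique inequality, $\E_g\sup_PX_P\lesssim\eps^{-1}\sqrt m\,w(\K)\le\eps m$. On $\cl P_j$, the variance of $X_P$ is at most $2^jm$. Gaussian concentration thus gives $\E e^{\eps Z_j}\le\exp(C\eps^22^jm)$, and so
$$\Pb[Z_j>(C+1)\eps2^jm]\le\exp(-\eps^22^jm).$$
These probabilities sum to at most $C'e^{-\eps^2m}$. Suppose that none of these events occurs. Given $P$, take the least $j$ with $P\in\cl P_j$, so that $2^jm\le2V(P)$. Then
$$\sum_iG_i(P)\le Z_j+16\eps V(P)\lesssim\eps V(P).$$
The same argument with $-G^-$ in place of $G^+$ bounds $-\sum_iG_i(P)$. Finally, $\frac1m\sum_iG_i(P)=\D_\circ(\x,\x')-|\Ph(\x-\x')|_2^2$.
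\end{proof}

\section{Proof of Proposition~\ref{p:opt}}\label{s:p3}

We replace Lemma~\ref{l:cross} by an estimate that treats a whole $\eps$-neighborhood at once.

\begin{lemma}[Threshold crossings and linear processes]\label{l:flip}
Let $\theta_1,\dots,\theta_m\ge0$ be independent, with densities bounded by $2$. Let $\sigma_i$ be independent symmetric signs, independent of the $\theta_i$, and put $\zeta_i=\sigma_i\theta_i^{-1}1_{\{\theta_i>\eps\}}$. Then $|\zeta_i|\le1/\eps$ and $\E\zeta_i^2\le2/\eps$. Moreover, for every bounded $\cl T\subset\R^m$,
$$\E\sup_{\bs a\in\cl T}\#\{i:|a_i|\ge\theta_i\}\le2\eps m+4\sup_{\bs a\in\cl T}\|\bs a\|_1+4\,\E\sup_{\bs a\in\cl T}\scp{\bs\zeta}{\bs a}.$$
\end{lemma}
\begin{proof}
We have $\E\zeta_i^2\le2\int_\eps^\infty u^{-2}\,du=2/\eps$. The function $\psi(s)=\min\{1,(2|s|-1)_+\}$ is $2$-Lipschitz. It equals $1$ for $|s|\ge1$ and vanishes for $|s|\le\frac12$. Hence
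$$1_{\{|a_i|\ge\theta_i\}}\le1_{\{\theta_i\le\eps\}}+\psi(|\zeta_i|a_i),\qquad\E\psi(|\zeta_i|a_i)\le\Pb[\theta_i<2|a_i|]\le4|a_i|.$$
This accounts for the first two terms. For the third, symmetrization and contraction give
$$\E\sup_{\bs a}\sum_i\big(\psi(|\zeta_i|a_i)-\E\psi(|\zeta_i|a_i)\big)\le2\,\E\sup_{\bs a}\sum_i\sigma_i\psi(|\zeta_i|a_i)\le4\,\E\sup_{\bs a}\sum_i\sigma_i|\zeta_i|a_i.\qedhere$$
\end{proof}

The gain comes from the variance of $\zeta_i$, which is of order $1/\eps$. Softening every coordinate over the same width $\eps$ would give $1/\eps^2$.

\begin{proof}[Proof of Prop.~\ref{p:opt}]
Let $\bs\zeta$ be as in Lemma~\ref{l:flip}, independent of $\Ph$, with each $\theta_i$ uniform on $[0,\frac12]$. Put
$$W(\Ph)=\E_{\bs\zeta}\sup_{\z\in\cl V}|\scp{\bs\zeta}{\Ph\z}|,\qquad r=\eps m\ge1.$$
We claim that
\begin{equation}\label{e:W}
\|W(\Ph)\|_{L_r}\lesssim L\sqrt{m/\eps}\,\big(w(\cl V)+\eps\sqrt r\big).
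\end{equation}
By Minkowski's inequality, it suffices to bound $\E_{\bs\zeta}\big(\E_{\Ph}\sup_{\z\in\cl V}|\scp{\bs\zeta}{\Ph\z}|^r\big)^{1/r}$.

In case (i), fix $\bs\zeta$. Then $\|\scp{\bs\zeta}{\Ph\z}\|_{\psi_2}\lesssim L\|\bs\zeta\|\|\z\|$ for all $\z$. By Talagrand's comparison theorem for sub-Gaussian processes \cite[Sec.~8.6]{V}, the $L_r$-norm of the supremum over $\cl V\subset\eps\mathbb B^n$ is $\lesssim L\|\bs\zeta\|(w(\cl V)+\eps\sqrt r)$. Since $\E\|\bs\zeta\|\le\sqrt{2m/\eps}$, we get \eqref{e:W}.

In case (ii), $\scp{\bs\zeta}{\Ph\z}=\scp{\y}{\bs S\z}$ with $\y=\bs\Psi^\top\bs\zeta$. For $2\le k\le3\log(en)$, Bernstein's inequality gives
$$\|y_j\|_{L_k}\lesssim L\sqrt{km/\eps}+\frac k\eps\max_i|\Psi_{ij}|\lesssim L\sqrt{m/\eps}\,\sqrt k.$$
Now \eqref{e:W} follows from Lemma~\ref{l:perm} in App.~\ref{a:perm}.

By \eqref{e:c3}, the right side of \eqref{e:W} is $\lesssim L\eps m$. Markov's inequality then shows that $W(\Ph)\lesssim L\eps m$ outside an event of probability $e^{-\eps m}$. Fix a matrix $\Ph$ satisfying both this bound and \eqref{e:U}; only the dither is now random.

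By \eqref{e:basic} and \eqref{e:tri}, Lemma~\ref{l:chain} applies with constant $4L$. It bounds the first term of \eqref{e:split} by $CL\eps$, and it gives $|\K_\eps|\le e^{\eps m}$. For $\x_0\in\K_\eps$, put
$$F(\x_0)=\sup_{\z\in\cl V}\#\{i:|(\Ph\z)_i|\ge\theta_i(\x_0)\}.$$
Lemma~\ref{l:flip} and \eqref{e:U} give $\E F(\x_0)\lesssim L\eps m$. Apply \eqref{e:self} with $t=2\eps m$ and take a union bound. With probability at least $1-e^{-\eps m}$, we have $F(\x_0)\lesssim L\eps m$ for all $\x_0\in\K_\eps$.

Assign to each $\x\in\K$ a closest point $\x_0\in\K_\eps$. Then $\x-\x_0\in\cl V$, so $|\Ph(\x-\x_0)|_1\le L\eps$. By \eqref{e:margin}, $M(\x,\x_0)\le F(\x_0)$. The second term of \eqref{e:split} is therefore $\lesssim L\eps$ as well.
\end{proof}

\section{Proof of Proposition~\ref{p:low}}\label{s:p4}

\begin{proof}[Proof of (a)]
Here the constants may depend on $p$ and on $\beta:=\eps_L$. Put
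$$b=\lfloor\beta/(4\eps)\rfloor,\qquad t=\frac{\log(4/\beta)}{b-1},$$
with $\eps$ so small that $b\ge2$ and $t<1$. Let $k$ be any positive integer and $m=kb$. Index the coordinates of $\R^m$ by $(l,j)\in[k]\times[b]$.

Let $\cl C\subset[b]^k$ be a maximal set of words in which any two agree in fewer than $\beta k$ positions. By maximality, every word of $[b]^k$ agrees with some word of $\cl C$ in at least $\beta k$ positions. Take $n=|\cl C|$, let $(\bs e_\alpha)_{\alpha\in\cl C}$ be the canonical basis of $\R^n$, and define
$$\x_\alpha=2^{-1/2}t\,(2/b)^{1/p}\bs e_\alpha,\qquad\K=\{\x_\alpha:\alpha\in\cl C\},\qquad\Ph\x_\alpha=t\sum_{l=1}^k\bs e_{(l,\alpha_l)}.$$
Two distinct words of $\cl C$ differ in $h\in[(1-\beta)k,k]$ positions, and then
$$|\Ph(\x_\alpha-\x_{\alpha'})|_p^p=\frac{2ht^p}m=\frac hk\,\|\x_\alpha-\x_{\alpha'}\|^p.$$
So the RIP holds. The diameter of $\K$ is $\lesssim\eps^{1+1/p}$, and
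$$w(\K)^2\lesssim t^2b^{-2/p}\,k\log b\lesssim m\,\eps^{3+2/p}\log(1/\eps).$$

Fix $\alpha^0\in\cl C$. Call $l\in[k]$ \emph{good} if $\xi_{(l,j)}\ge1-t$ for some $j\ne\alpha^0_l$. These events are independent, and each fails with probability $(1-t)^{b-1}\le\beta/4$. By Hoeffding's inequality, with probability at least $1-e^{-\beta^2k/8}$, at most $\beta k/2$ indices are not good.

On this event, form a word by choosing such a $j$ at each good $l$, and any letter elsewhere. Some $\alpha\in\cl C$ agrees with this word in at least $\beta k$ positions, of which at least $\beta k/2$ are good. At each of the corresponding coordinates $(l,\alpha_l)$, the vector $\Ph\x_\alpha$ equals $t$, the vector $\Ph\x_{\alpha^0}$ equals $0$, and the dither lies in $[1-t,1)$. The quantized values therefore differ there, and
$$\D_{\ell_1}(\A(\x_\alpha),\A(\x_{\alpha^0}))\ge\frac{\beta}{2b}\ge2\eps.\qedhere$$
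\end{proof}

\begin{proof}[Proof of (b)]
Let $\Lambda=\lfloor1/(10\eps)\rfloor$, $k\ge\Lambda^2$ and $m=k\Lambda^2$. Define $\K$ by
$$\sqrt m\,\K=\big([0,1]^k\cup\{(-\Lambda,\dots,-\Lambda)\}\big)\times\{0\}^{m-k}.$$
Then $w(\K)\le k/\sqrt m+1\le2\sqrt m/\Lambda^2\lesssim\eps^2\sqrt m$. Let $\x'$ be the isolated point of $\K$. Put $s_i=\min\{\xi_i,\xi_i'\}$, and let $\x\in\K$ satisfy $(\Ph\x)_i=1-s_i$ for $i\le k$. We have $\|\x-\x'\|^2\le k(\Lambda+1)^2/m\le4$.

For $i\le k$, both quantized differences equal $\Lambda+1$. Hence
$$\D_\circ(\x,\x')-\|\x-\x'\|^2=\frac1m\sum_{i\le k}\big((\Lambda+1)^2-(\Lambda+1-s_i)^2\big)\ge\frac{2\Lambda}m\sum_{i\le k}s_i.$$
Since $\E s_i=1/3$, we have $\sum_is_i\ge k/4$ with probability at least $1-e^{-k/72}$. The right side is then at least $1/(2\Lambda)\ge5\eps\ge\eps(\|\x-\x'\|^2+1)$.
\end{proof}

\begin{proof}[Proof of (c)]
The cell $\{\x\in\R^n:\A(\x)=\A(\bs0)\}$ is convex and contains $\bs0$. By hypothesis, its intersection with $3\eps\mathbb B^n$ lies in $2\eps\mathbb B^n$. By convexity, so does the whole cell. Its closure is thus a polytope, and has a vertex $\y\in2\eps\mathbb B^n$.

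At this vertex, $n$ linearly independent rows $\bs\varphi_i$ of $\Ph$ satisfy $\scp{\bs\varphi_i}{\y}+\xi_i\in\mathbb Z$. Choose $\bs h$ with $\scp{\bs\varphi_i}{\bs h}=1$ for all these rows. For small $s>0$, the points $\y\pm s\bs h$ lie in $\K$, and their images under $\A$ differ in at least $n$ coordinates. Hence $n/m\le3s\|\bs h\|+\eps$. Let $s\to0$, and note that $w(\K)^2\le9\eps^2n$.
\end{proof}

\appendix

\section{Random signed permutations and Gaussian mean width}\label{a:perm}

\begin{lemma}\label{l:perm}
Let $\y$ be a random vector in $\R^n$ with $\|y_j\|_{L_k}\le s\sqrt k$ for all $j$ and all integers $2\le k\le3\log(en)$. Let $\cl V\subset\rho\mathbb B^n$ and $r\ge1$. For a random signed permutation $\bs S$, put $\nu(\bs a)=\big(\E_{\bs S}\sup_{\z\in\cl V}|\scp{\bs a}{\bs S\z}|^r\big)^{1/r}$. Then
$$\E\,\nu(\y)\lesssim s\,\big(w(\cl V)+\rho\sqrt r\big).$$
\end{lemma}
\begin{proof}
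Let $Y=\max_k|\y|_k/\sqrt k$, over the stated range of $k$. By Markov's inequality, $\Pb[Y>us]\le\sum_{k\ge2}u^{-k}\le2u^{-2}$ for $u\ge2$. Hence $\E Y\lesssim s$.

Write $\bs a^*$ for the nonincreasing rearrangement of $(|a_j|)_j$. Given $l\in[n]$, take $k=\lceil\log(en/l)\rceil+1$, which lies between $2$ and $3\log(en/l)$. H\"older's inequality gives
$$\sum_{j\le l}y_j^*\le l\,(n/l)^{1/k}|\y|_k\lesssim Y\,l\sqrt{\log(en/l)}.$$
Let $\bs g$ be standard Gaussian and $\bar{\bs g}=\E\bs g^*$. Selecting the largest modulus in each of $l$ disjoint blocks of $\lfloor n/l\rfloor$ coordinates shows that
$$\sum_{j\le l}\bar g_j\ge c\,l\sqrt{\log(en/l)}.$$
So $\y^*$ is weakly majorized by $CY\bar{\bs g}$. The function $\nu$ is a seminorm that is invariant under signed permutations. By Ky Fan's dominance principle, it is monotone under weak majorization. Together with Jensen's inequality, this gives
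$$\nu(\y)\le CY\nu(\bar{\bs g})\le CY\,\E\nu(\bs g^*)=CY\,\E\nu(\bs g).$$
Finally, $\bs S^\top\bs g$ is standard Gaussian. By Jensen's inequality and Gaussian concentration,
$$\E\nu(\bs g)\le\Big\|\sup_{\z\in\cl V}|\scp{\bs g}{\z}|\Big\|_{L_r}\lesssim w(\cl V)+\rho\sqrt r.\qedhere$$
\end{proof}

\section{Proof of Corollary~\ref{c:fast}}\label{a:fast}

We use the fast $\ell_2$--$\ell_1$ embedding theorem of \cite[Thm.~1.4 of the arXiv version]{DMS2}, in the case where all rows are kept. It reads as follows. Let $\bs D$ be a diagonal matrix of independent signs, let $\eps'\le\log^{-5/2}N$, and let $\cl T\subset\R^N$ satisfy $\log|\cl T|\le c\,\eps'^2N/\log^6N$. Then, with probability at least $1-1/N$,
$$\big||\bs B\bs D\z|_1-\|\z\|\big|\le\eps'\|\z\|\qquad\text{for all }\z\in\cl T-\cl T.$$
By conditioning on the permutation, we may replace $\bs D$ by $\bs S$.

\emph{Step 1: the size of $\bs B$.} With probability at least $1-C/N$,
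\begin{equation}\label{e:B}
\|\bs B\|\lesssim\ell\sqrt N,\qquad\max_{i,j}|B_{ij}|\lesssim\sqrt\ell,\qquad\max_j\|\bs B\bs e_j\|\lesssim\sqrt N.
\end{equation}
Indeed, the eigenvalues of $\bs\Gamma_{\bs g}$ and $\bs\Gamma_{\bs\sigma'}$ are sub-Gaussian Fourier sums, so both matrices have norm $\lesssim\sqrt{N\ell}$. This gives the first bound. Next, $\bs B\bs e_j=\sqrt{\pi/2}\,\bs\Gamma_{\bs g}\bs u_j$, where $\bs u_j$ is uniform on $\{\pm N^{-1/2}\}^N$ and independent of $\bs g$. Each entry of $\bs B$ is thus $\cl N(0,\pi/2)$, which gives the second bound. Given $\bs g$, we have $\E\|\bs\Gamma_{\bs g}\bs u_j\|^2=\|\bs g\|^2$. Moreover, $\|\bs\Gamma_{\bs g}\bs u_j\|$ is a convex function of the signs, with Lipschitz constant $\|\bs\Gamma_{\bs g}\|/\sqrt N\lesssim\sqrt\ell$. Talagrand's convex concentration inequality bounds all these norms by $\|\bs g\|+C\ell\lesssim\sqrt N$.

\emph{Step 2: the matrix $\bs B\bs S$.} Let $\cl T$ be a minimal $(\eps/\ell)$-net of $\K$, and let $\eps'=\eps\ell^{-5/2}$. By Sudakov's inequality, $\log|\cl T|\lesssim\eps m\ell^2$. The condition on $N$ therefore allows us to apply the quoted theorem. Every $\z\in\K-\K$ differs from a point of $\cl T-\cl T$ by a vector $\bs h$ with $\|\bs h\|\le2\eps/\ell$. By \eqref{e:B}, $|\bs B\bs S\bs h|_1\le\|\bs B\|\|\bs h\|/\sqrt N\lesssim\eps$. Hence
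$$\big||\bs B\bs S\z|_1-\|\z\|\big|\lesssim\eps\|\z\|+\eps\qquad\text{for all }\z\in\K-\K.$$

\emph{Step 3: sampling the rows.} Fix $\bs B$ satisfying \eqref{e:B}. Let $\y=\bs B^\top\bs R^\top\bs\sigma$, where $\bs\sigma$ is an independent uniform sign vector. Each $y_j$ is a sum of $m$ independent symmetric variables, of variance $\lesssim1$ and modulus $\lesssim\sqrt\ell$. Since $m\ge\ell^2$, Bernstein's inequality gives $\|y_j\|_{L_k}\lesssim\sqrt{mk}$ for $2\le k\le3\ell$. By symmetrization, contraction and Lemma~\ref{l:perm} with $r=1$,
$$\E_{\bs R,\bs S}\sup_{\z\in\K-\K}\big||\Ph\z|_1-|\bs B\bs S\z|_1\big|\le\frac4m\,\E\sup_{\z\in\K-\K}|\scp{\y}{\bs S\z}|\lesssim\frac{w(\K)}{\sqrt m}\le\eps.$$
Here we used $\sup_{\x\in\K}\|\x\|\lesssim w(\K)$. By Markov's inequality and Step 2, with probability at least $0.999-C/N$, we have $\big||\Ph\z|_1-\|\z\|\big|\lesssim\eps\|\z\|+\eps$ on $\K-\K$. In particular, \eqref{e:U} holds with an absolute $L$.

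\emph{Step 4: quantization.} Let $\bs\Psi=\bs R\bs B$, with $\bs B$ satisfying \eqref{e:B}. Its entries are $\lesssim\sqrt\ell\le\sqrt{\eps m/\ell}$ in modulus. Each squared column norm is a sum of $m$ independent variables in $[0,C\ell]$ of mean $\lesssim1$. By Bernstein's inequality, all these sums are $\lesssim m+\ell^2\lesssim m$ with probability at least $1-1/N$. Conditionally on such a $\bs\Psi$, Prop.~\ref{p:opt}(ii) shows that \eqref{e:U} implies $\Delta\lesssim\eps$ outside an event of probability $Ce^{-\eps^2m}$.

Together with Step 3, this gives \eqref{e:goal}. The hypotheses make $N$ and $\eps^2m$ larger than any prescribed constant, so the total failure probability is below $0.01$.\qed

\section{Proof of Corollary~\ref{c:tess}}\label{a:tess}

Let $\bs\varphi_i$ be the rows of $\Ph$. Redefine $d_i(\x,\x')$ as the indicator that $\scp{\bs\varphi_i}{\x}$ and $\scp{\bs\varphi_i}{\x'}$ have different signs. Put
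$$v_i=\E d_i=\tfrac1\pi\arccos\scp{\x}{\x'}\le\tfrac12\|\x-\x'\|,\qquad f_i=d_i-v_i.$$
Then \eqref{e:tri} still holds. By \eqref{e:gamma}, Lemma~\ref{l:chain} applies with $L=2$. It gives $|\K_\eps|\le e^{\eps m}$ and an error $\lesssim\eps$ on $\K_\eps$, with probability at least $1-Ce^{-\eps^2m}$.

Fix $\x_0\in\K_\eps$, let $\bs P$ be the orthogonal projection onto $\x_0^\perp$, and put $\cl V=(\K-\K)\cap\eps\mathbb B^n$. The variables $\theta_i=\frac12|\scp{\bs\varphi_i}{\x_0}|$ have density at most $2$ and are independent of $\Ph\bs P$. If $\x\in\K$ and $\|\x-\x_0\|\le\eps$, then $\scp{\x}{\x_0}\ge\frac12$ and
$$\scp{\bs\varphi_i}{\x}=\scp{\x}{\x_0}\scp{\bs\varphi_i}{\x_0}+\scp{\bs\varphi_i}{\bs P(\x-\x_0)}.$$
It follows that
$$\sum_id_i(\x,\x_0)\le F(\x_0):=\sup_{\z\in\cl V}\#\{i:|(\Ph\bs P\z)_i|\ge\theta_i\}.$$
Apply Lemma~\ref{l:flip} conditionally on $\Ph\bs P$, and then average over $\Ph\bs P$. We have $w(\bs P\cl V)\le2w(\K)$. Chevet's inequality gives $\E\sup_{\z\in\cl V}\|\Ph\bs P\z\|\lesssim\eps\sqrt m+w(\K)$. For fixed $\bs\zeta$, the vector $(\Ph\bs P)^\top\bs\zeta$ is distributed as $\|\bs\zeta\|\bs P\bs g$. Therefore
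$$\E F(\x_0)\lesssim\eps m+\sqrt m\,w(\K)+\sqrt{m/\eps}\;w(\K)\lesssim\eps m.$$
The rows of $\Ph$ are independent, so \eqref{e:self} applies with $t=2\eps m$. With probability at least $1-e^{-\eps m}$, we get $F(\x_0)\lesssim\eps m$ for all $\x_0\in\K_\eps$. By \eqref{e:tri}, the error is then $\lesssim\eps$ on all of $\K$. Replacing $\eps$ by $c\eps$ completes the proof.\qed

\end{document}
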